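\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\newtheorem*{ex*}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Index}{\operatorname{index}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hyperbolic quantum Hall effect with disorder]
{AN ELEMENTARY PROOF OF THE HYPERBOLIC QUANTUM HALL EFFECT WITH DISORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hall conductance of a random Hamiltonian on a
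surface group of genus $g$ lies in $2(g-1)\Z$ on gaps in extended states. It
uses one integral over the unit disc and one lemma on positive kernels, and
needs neither $K$-theory nor cyclic cohomology. Two hypotheses have to be added
to the original statement of Carey, Hannabuss and Mathai. We show by examples
that the statement is false without either of them.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CHM}, Carey, Hannabuss and Mathai introduced disorder into the
hyperbolic model of the quantum Hall effect of \cite{CHMM}. Their main result,
Theorem 4.6 of the arXiv version, concerns a Fermi projection $P$ which
satisfies a Hilbert-Schmidt condition and a Sobolev condition. It asserts that
the Connes-Kubo cocycle and the area cocycle agree on $P$, with value in
$2(g-1)\Z$. The argument draws on the $K$-theory and the twisted higher index
theorem of \cite{CHMM}, on algebras of rapid decay, and on the comparison of
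cyclic cocycles in \cite{MM}.

In this note we replace all of these by two observations. First, the index
formula for a compression of $(z-a)/(1-\bar az)$ can be integrated over $a$ in
closed form. The result is the area cocycle, and the factor $2(g-1)$ comes from
the area of the surface. Second, the difference of the two cocycles is the
imaginary part of a positive kernel coming from a function of negative type, and
every such kernel contributes zero.

We stress that the statement in \cite{CHM} is not true as printed, so what we
prove is a corrected form of it. Besides restoring the normalising constants, we
make two changes.
\begin{enumerate}
\item The measure on the disorder space is only assumed quasi-invariant in
\cite{CHM}. This suffices for the index, but the two cocycle formulae need an
invariant measure.
\item The cochain which compares the two cocycles is evaluated on $P$ in
\cite[\S4.1]{CHM}, although the hypotheses there do not make it converge. We
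assume that it does. This is condition (C) below. It is needed only for the
Connes-Kubo formula, and it holds whenever the localisation length is finite.
\end{enumerate}
Without either assumption the Connes-Kubo conductance is not quantised in any
normalisation.

Averaging an index over the position of a flux tube is the Euclidean method of
\cite{Co}, \cite{BES}, \cite{ASS} and \cite{AG}. The Fredholm module and its
relation to hyperbolic area are due to Connes \cite{Co}. The primitive in Section
3 comes from \cite{CHMM} and \cite{MM}, in the corrected form of \cite{CHM2},
where the constant $\kappa$ also appears. The exponentiation in Lemma
\ref{vanish} is Schoenberg's \cite{Sch}. For other approaches, which treat
spectral gaps, see \cite{LT} and \cite{SCBM}.

In Section 1 we describe the model. In Section 2 we identify the area cocycle
with an index, and in Section 3 we compare it with the Connes-Kubo formula. The
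main theorem is stated in Section 4. It is followed by the two counterexamples,
which play no part in its proof.

\section{The discrete model}

\subsection{Random operators}
Give the unit disc $\D$ its metric of curvature $-1$, with area form $\omega$.
Let $\Sigma=\Gamma\backslash\D$ be a closed oriented surface of genus $g\ge2$, so
that its area is $4\pi(g-1)$. We embed $\Gamma$ in $\D$ by $z(x)=x\cdot0$, and
write $d(x)$ for the distance from $0$ to $z(x)$. Functions on $\Gamma$ act on
$\ell^2(\Gamma)$ by multiplication. Inner products are linear in the second
variable, $(e_x)$ is the standard basis, $A(x,y)=\langle e_x,Ae_y\rangle$, and
$\|\cdot\|_2$ is the Hilbert-Schmidt norm. The magnetic translations are
$U(\gamma)e_x=\sigma(\gamma,x)e_{\gamma x}$, where $|\sigma|=1$.

The disorder space $\Omega$ carries a $\Gamma$-action and a quasi-invariant
ergodic probability measure $\Lambda$, with expectation $\E$. A \emph{random
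operator} is a bounded measurable family $(A_r)_{r\in\Omega}$ such that
$U(\gamma)A_rU(\gamma)^*=A_{\gamma r}$. Put $\tr_\Lambda A=\E A(1,1)$. When
$\Lambda$ is invariant this is a trace, as one sees by summing
$\E A(1,x)B(x,1)=\E B(1,x^{-1})A(x^{-1},1)$ over $x$.

Let $P=\chi_{(-\infty,E]}(H)$ be the Fermi projection of a random Hamiltonian
$H=H_{\sigma,T}$. We use only that $P$ is a random projection. Write
$$Q=1-P,\qquad v=Pe_1,\qquad m(x)=\E|v(x)|^2 .$$

\subsection{The two cocycles}
For a kernel $K$ on $\Gamma\times\Gamma$ and a finite set $S\subset\Gamma$ put
$$\Theta_S(K)=\E\sum_{x,y\in S}P(1,x)P(x,y)P(y,1)K(x,y),\qquad
\Theta(K)=\lim_{S\uparrow\Gamma}\Theta_S(K).$$
We call $K$ \emph{positive} if $K(x,y)=\langle\Phi(x),\Phi(y)\rangle$ for some
map $\Phi$ into a Hilbert space.

\begin{lemma}\label{pos}
Let $K$ be positive with $\sum m(x)K(x,x)<\infty$, and put
$w=\sum v(x)\,e_x\otimes\Phi(x)$. Then $\Theta(K)=\E\|(P\otimes1)w\|^2$, and
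$$|\Theta(K)^{1/2}-\Theta_S(K)^{1/2}|^2\le\sum_{x\notin S}m(x)K(x,x).$$
\end{lemma}

\begin{proof}
We have $\Theta_S(K)=\E\|(P\chi_S\otimes1)w\|^2$, and the right side of the
inequality is $\E\|w-(\chi_S\otimes1)w\|^2$.
\end{proof}

The lemma also applies to $\overline K$, so $\Theta(\Im K)$ exists as well.

Let $c(x,y)$ be the oriented area of the geodesic triangle $0,z(x),z(y)$. Let
$a_1,\dots,a_{2g}$ be a symplectic basis of harmonic $1$-forms on $\Sigma$, and
put
$$\Omega_j(\zeta)=\int_0^\zeta a_j,\qquad \delta_j=[\Omega_j,\,\cdot\,],\qquad
J=(\Omega_j+i\Omega_{j+g})_{j=1}^g:\D\to\C^g .$$
We write $J(x)$ for $J(z(x))$, so that $J(x\zeta)=J(x)+J(\zeta)$, and set
$\Psi(x,y)=\Im\langle J(x),J(y)\rangle$. With all products taken as products of
operators, the area cocycle and the Connes-Kubo cocycle have the values
$$\tr_{\Lambda,c}(P,P,P)=\Theta(c),\qquad
\tr^K_\Lambda(P,P,P)=\sum_{j=1}^g\tr_\Lambda(P[\delta_jP,\delta_{j+g}P])
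=\Theta(\Psi).$$
Both are purely imaginary, and \cite{CHM} suppresses the constants which
normalise them. We use the Euclidean constant $4\pi/i$ on the Euler cocycle
$c/2\pi$, and the ratio $\kappa=4\pi(g-1)/g$ of \cite{CHM2}. The two conductances
are then $\frac2i\Theta(c)$ and $\frac\kappa i\Theta(\Psi)$.

\subsection{Localisation conditions}
For $a\in\D$ let
$$z_a=\frac{z-a}{1-\bar az},\qquad u_a=\frac{z_a}{|z_a|},$$
with $u_a=1$ where $z_a=0$. Fix a point $b\notin\Gamma\cdot0$. The Fredholm module
of \cite{CHM} is given by
$F=\left(\begin{smallmatrix}0&u_b^*\\u_b&0\end{smallmatrix}\right)$, with grading
$\varepsilon=\operatorname{diag}(1,-1)$. Its index on $P$ is the index of $Pu_bP$
on the range of $P$.

\begin{defn*}
As in \cite[\S4.2]{CHM}, the energy $E$ lies in a \emph{gap in extended states}
if $P$ satisfies the Hilbert-Schmidt and Sobolev conditions
$$\text{(HS)}\quad\E\|[u_b,P]\|_2^2<\infty,\qquad\qquad
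\text{(S)}\quad\sum m(x)|J(x)|^2<\infty .$$
\end{defn*}

Condition (S) says that each $\delta_jP$ is square integrable for $\tr_\Lambda$,
as in \cite{BES}. Let $\alpha=\Im\langle J,dJ\rangle$, a $1$-form on $\D$, and let
$h(x)=\frac12\int_0^{z(x)}\alpha$, the integral being along the geodesic. The
additional condition is
$$\text{(C)}\quad\sum m(x)|h(x)|<\infty .$$

\section{Fredholm module and the area cocycle}

For a bounded function $f$ on $\Gamma$ with $[f,P]$ Hilbert-Schmidt, put
$$I(f)=\|QfP\|_2^2-\|Qf^*P\|_2^2=\Tr\,[PfP,Pf^*P].$$
The second expression shows that $I(f)$ is unchanged when $f$ is altered at
finitely many points. By continuity of the first, it is unchanged when a square
summable function is added to $f$.

If $|f|=1$ and $A=PfP$, then $I(f)=\Tr(P-A^*A)-\Tr(P-AA^*)$. This is the index of
$A$, because $A^*A$ and $AA^*$ have the same nonzero eigenvalues, counted with
multiplicity.

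\begin{prop}\label{index}
Assume {\rm(HS)}. There is an integer $n$ such that, almost surely,
$\Index(Pu_aP)=I(u_a)=I(z_a)=n$ for all $a\in\D$.
\end{prop}

\begin{proof}
The function $u_a-z_a$ is square summable. Indeed, it decays like $e^{-d}$, and
there are $O(e^R)$ points of $\Gamma$ with $d\le R$. Moreover
\begin{equation}\label{moeb}
[z_a,P]=(1-|a|^2)(1-\bar az)^{-1}[z,P](1-\bar az)^{-1}.
\end{equation}
So, almost surely, all the $[z_a,P]$ and $[u_a,P]$ are Hilbert-Schmidt, and
$$I(z_a)=I(u_a)=\Index(Pu_aP)=\Index(Pz_aP).$$
As $z_a$ is norm continuous in $a$, this integer $n(r)$ does not depend on $a$.
Two automorphisms of $\D$ with the same zero differ by a rotation, so
\begin{equation}\label{cov}
U(\gamma)^*z_aU(\gamma)=e^{i\theta}z_{\gamma^{-1}a}
\end{equation}
for a real number $\theta$. Hence $n(\gamma r)=n(r)$. The function $n(r)=I(z)$ is
measurable, so it is almost surely constant by ergodicity.
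\end{proof}

\begin{prop}\label{area}
Let $\Lambda$ be invariant. Then {\rm(HS)} is equivalent to
$\sum m(x)d(x)<\infty$, and it implies $\frac2i\Theta(c)=2(g-1)n$.
\end{prop}

\begin{proof}
Put $f_a=z_a+a=(1-|a|^2)z/(1-\bar az)$, which vanishes at $1\in\Gamma$. Since
$\omega=4(1-|a|^2)^{-2}d^2a$, expanding two geometric series gives
$$G(x,y):=\frac1{4\pi}\int_\D\overline{f_a(x)}f_a(y)\,\omega(a)
=\sum_{l\ge1}\frac{(\overline{z(x)}z(y))^l}{l}
=-\log\bigl(1-\overline{z(x)}z(y)\bigr).$$
The classical formula for the area of a triangle in $\D$ is
$c(x,y)=-2\arg(1-\overline{z(x)}z(y))$. Thus
$$\Im G=c/2,\qquad G(x,x)=2\log\cosh(d(x)/2)=d(x)+O(1).$$

Let $D$ be a bounded fundamental domain, and let $B_a$ be one of $[z_a,P]$,
$Qz_aP$, $Qz_a^*P$. By \eqref{cov} and invariance,
$\E\|B_ae_\gamma\|^2=\E\|B_{\gamma^{-1}a}e_1\|^2$. Summing over $\gamma$, we get
\begin{equation}\label{unfold}
\int_D\E\|B_a\|_2^2\,\omega(a)=\int_\D\E\|B_ae_1\|^2\,\omega(a).
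\end{equation}
In the first case $B_ae_1=f_av$, so the right side is $4\pi\sum m(x)G(x,x)$. By
\eqref{moeb} the left side is finite exactly when (HS) holds. This proves the
first assertion.

In the other two cases $B_ae_1$ is $Qf_av$ and $Q\bar f_av$ respectively. We
subtract these two instances of \eqref{unfold}, and use
$\|f_av\|=\|\bar f_av\|$, Proposition \ref{index} and Lemma \ref{pos}:
$$4\pi(g-1)n=\int_\D\E\bigl(\|P\bar f_av\|^2-\|Pf_av\|^2\bigr)\,\omega(a)
=4\pi\,\Theta(\overline G-G)=\frac{4\pi}{i}\,\Theta(c).\qedhere$$
\end{proof}

\section{The hyperbolic Connes-Kubo formula}

Throughout this section $\Lambda$ is invariant. The sums defining $\Theta$ need
not converge absolutely, so they cannot simply be rearranged to show that a
coboundary contributes nothing. Positivity takes the place of this
rearrangement.

\begin{lemma}\label{vanish}
Let $K$ be a positive kernel of the form
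$$K(x,y)=\overline{\psi(x)}+\psi(y)-\psi(x^{-1}y),$$
where $\psi(1)=0$ and $\sum m|\psi|<\infty$. Then $\Theta(\Im K)=0$.
\end{lemma}

\begin{proof}
Note that $2\Re\psi(x)=K(x,x)\ge0$. For $t>0$ let $\phi=e^{-t\psi}$. By Schur's
product theorem the kernel
$$\phi(x^{-1}y)=\overline{\phi(x)}\,e^{tK(x,y)}\,\phi(y)$$
is positive. It therefore equals $\langle\xi_x,\xi_y\rangle$ for some unit vectors
$\xi_x$. The positive kernels
$$K_t(x,y)=t^{-1}\langle\xi_x-\xi_1,\xi_y-\xi_1\rangle
=t^{-1}\bigl(\phi(x^{-1}y)-\phi(y)-\overline{\phi(x)}+1\bigr)$$
tend pointwise to $K$ as $t\to0$, and $K_t(x,x)\le2|\psi(x)|$. The estimate of
Lemma \ref{pos} is thus uniform in $t$, and $\Theta(K_t)\to\Theta(K)$.

The matrix $P'(x,y)=\phi(x^{-1}y)P(x,y)$ defines a bounded random operator, since
it is the compression of $P\otimes1$ by the isometry
$e_x\mapsto e_x\otimes\xi_x$. Hence
$$\Theta\bigl(\phi(x^{-1}y)\bigr)=\tr_\Lambda(PP'P)=\tr_\Lambda(P'P)=\sum m\phi .$$
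Since $Pv=v$, the values of $\Theta$ on $\phi(y)$, $\overline{\phi(x)}$ and $1$
are $\sum m\phi$, $\sum m\bar\phi$ and $\sum m$. So
$\Theta(K_t)=t^{-1}\sum m(1-\bar\phi)$, which tends to $\sum m\bar\psi$ by
dominated convergence.

As $\Theta(K)$ is real, we conclude that $\Theta(K)=\sum m\Re\psi$. The same
argument, applied to $\overline K$ and $\bar\psi$, gives the same value for
$\Theta(\overline K)$.
\end{proof}

\begin{thm}[Comparison of the cocycles]\label{comp}
If {\rm(HS)}, {\rm(S)} and {\rm(C)} hold, then $\kappa\,\Theta(\Psi)=2\,\Theta(c)$.
\end{thm}

\begin{proof}
The form $d\alpha=2\sum a_j\wedge a_{j+g}$ descends to $\Sigma$, where its
integral is $2g$. By the choice of $\kappa$, we have
$\kappa\,d\alpha-2\omega=d\eta$ for a $\Gamma$-invariant $1$-form $\eta$. Put
$$\beta(x)=\int_0^{z(x)}(\eta-\kappa\alpha)=-2\kappa h(x)+O(d(x)).$$
Since $x^*\alpha=\alpha+\Im\langle J(x),dJ\rangle$, the integral of
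$\eta-\kappa\alpha$ along the geodesic from $z(x)$ to $z(y)$ is
$\beta(x^{-1}y)-\kappa\Psi(x,y)$. Stokes' theorem on the triangle $0,z(x),z(y)$
now gives
$$\kappa\Psi(x,y)-2c(x,y)=\beta(x)-\beta(y)+\beta(x^{-1}y).$$
The left side is the imaginary part of the positive kernel
$$K(x,y)=\kappa\langle J(x),J(y)\rangle+4\,\overline{G(x,y)}.$$
Put $\rho(x)=\frac12K(x,x)$. Then $\Re K(x,y)=\rho(x)+\rho(y)-\rho(x^{-1}y)$,
because $J$ is additive and
$$1-|z(x^{-1}y)|^2=\frac{(1-|z(x)|^2)(1-|z(y)|^2)}{|1-\overline{z(x)}z(y)|^2}.$$
So $K$ has the form required in Lemma \ref{vanish}, with $\psi=\rho-i\beta$.
Finally $|\psi|=O(|J|^2+d+|h|)$, and this is summable against $m$ by (S),
Proposition \ref{area} and (C).
\end{proof}

\section{The main theorem and its hypotheses}

\subsection{Quantisation on gaps in extended states}
Multiplying out gives $\Tr(\varepsilon P[F,P]^2)=-I(u_b)$. Propositions
\ref{index} and \ref{area} and Theorem \ref{comp} therefore yield the main result.

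\begin{thm}[Quantisation of the hyperbolic Hall conductance]\label{main}
Let $\Lambda$ be quasi-invariant and ergodic, and let $E$ lie in a gap in extended
states of $H_{\sigma,T}$, with Fermi projection $P$.
\begin{enumerate}
\item Almost surely, $\Index(Pu_bP)=-\Tr(\varepsilon P[F,P]^2)=n$, an integer
which does not depend on the disorder.
\item If $\Lambda$ is invariant, then $\frac2i\tr_{\Lambda,c}(P,P,P)=2(g-1)n$.
\item If in addition {\rm(C)} holds, then the Hall conductance is
$$\sigma_E=\frac\kappa i\tr^K_\Lambda(P,P,P)=\frac2i\tr_{\Lambda,c}(P,P,P)
=2(g-1)n\in2(g-1)\Z .$$
\end{enumerate}
\end{thm}

\begin{rems*}
1. The plateaus of \cite[\S4.2]{CHM} are defined by the constancy of
$\E\Tr(\varepsilon P[F,P]^2)$, that is, of $n$. The theorem gives the height of
each of them.

\noindent 2. The comparison cochain has the value $\sum m\beta$ on $(P,P)$, up to
a constant factor. Given (HS), condition (C) says precisely that this sum
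converges absolutely.

\noindent 3. We have $|J|=O(d)$ and $h=O(d^2)$. So, for invariant $\Lambda$, all
three conditions follow from $\sum m\,d^2<\infty$, which is the finiteness of the
localisation length in the sense of \cite{BES}. This holds when $H$ has finite
range and $E$ lies in a spectral gap. In that case $[d,H]$ is bounded, hence so is
$[d,P]$ by the Riesz formula, and $d\cdot v=[d,P]e_1$.
\end{rems*}

\subsection{Invariance of the measure is needed}
In both counterexamples $\sigma=1$, and $a_1,\dots,a_{2g}$ is the basis dual to
standard generators $A_1,\dots,A_g,B_1,\dots,B_g$ of $\Gamma$.

\begin{ex*}
Let $\Omega=\Gamma\cup\{\infty\}$ be the one-point compactification. Any
probability measure whose atoms are exactly the points of $\Gamma$ is
quasi-invariant and ergodic. Take $(x_0,x_1,x_2,x_3)=(1,A_1,B_1,A_1B_1)$. Let $Y$
be the skew-symmetric matrix on these four sites with
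$Y_{01}=Y_{02}=Y_{03}=Y_{12}=Y_{23}=Y_{31}=1$. Then $Y^2=-3$, so
$R=\frac12(1+iY/\sqrt3)$, extended by zero, is a projection.

Put $P_\gamma=U(\gamma)RU(\gamma)^*$ and $P_\infty=0$. This is the Fermi
projection at $E=0$ of the finite range Hamiltonian $1-2P$, and it satisfies (HS),
(S) and (C). The integrand of $\Theta(\Psi)$ vanishes for all but four values of
$r$, and at $r=1$ it is
$$\frac{i}{12\sqrt3}\bigl(\Psi(x_1,x_2)+\Psi(x_2,x_3)+\Psi(x_3,x_1)\bigr)
=-\frac{i}{12\sqrt3}.$$
Hence $\Theta(\Psi)$ takes a continuum of values as $\Lambda$ varies. So does
$\Theta(c)$, if $x_1,x_2,x_3$ are instead chosen not to lie on a geodesic.
\end{ex*}

\subsection{The Hilbert-Schmidt and Sobolev conditions are not enough}
The second example places a Euclidean Chern insulator on a free subgroup of
$\Gamma$. It combines a hierarchy of squares, as in the spanning trees of
\cite{AKPW}, with one unitary for each length scale, as in entanglement
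renormalisation \cite{Vi}.

\begin{prop}\label{counter}
There are disorder spaces with invariant ergodic measures, and Hamiltonians
$H\in C(\Omega)\rtimes\Gamma$, for which $P=\chi_{(-\infty,0]}(H)$ satisfies
{\rm(HS)} and {\rm(S)} while $\tr^K_\Lambda(P,P,P)$ is nonzero and arbitrarily
small.
\end{prop}

\begin{proof}
\emph{Step 1: a projection over $\Z^2$.} Let $L$ be a large power of $4$, and put
$L_k=4^kL$. Below, $C$ denotes constants independent of $k$ and $L$. A Haar random
point $r$ of $Z=\varprojlim(\Z/4^k)^2$ determines nested partitions of $\Z^2$ into
squares of side $L_k$, which we call squares of level $k$. Two sites $s,s'$ are
separated at level $k$ with probability at most $|s-s'|/L_k$, where $|\cdot|$ is
the $\ell^1$ norm.

Consider random operators on $\ell^2(\Z^2)\otimes\C^2$. Let $\tau$ be the trace per
site, $\|A\|_\tau^2=\tau(A^*A)$, and let $\partial_1,\partial_2$ be the commutators
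with the coordinates. Let $\cE_k$ delete the matrix entries which join different
squares of level $k$, and put
$$N_k(A)=2^k\|A\|_\tau+\|\partial_1A\|_\tau+\|\partial_2A\|_\tau .$$

Choose a smooth real function $\phi$, equal to $0$ near $0$ and to $\pi$ on
$[1,\infty)$. For $\theta\in\mathbb R^2$ put
\begin{gather*}
\mu=\frac1{2|\theta|}\begin{pmatrix}0&\theta_1-i\theta_2\\
\theta_1+i\theta_2&0\end{pmatrix},\qquad
p(\theta)=e^{i\phi(|\theta|)\mu}\begin{pmatrix}1&0\\0&0\end{pmatrix}
e^{-i\phi(|\theta|)\mu},\\
q(\theta)=\bigl(\phi(|\theta|)-\phi(2|\theta|)\bigr)\mu ,
\end{gather*}
where $|\theta|$ is the Euclidean length. Let $p_k$ and $q_k$ be the Fourier
multipliers with symbols $p(2^k\theta)$ and $q(2^k\theta)$ on $[-\pi,\pi]^2$. Then
$p_k=e^{iq_k}p_{k+1}e^{-iq_k}$. The symbol of $p_0$ has degree $\pm1$, so
$|\tau(p_0[\partial_1p_0,\partial_2p_0])|=1/2\pi$.

For $A=p_k$ or $q_k$ and $s\ne0$, the entry $A(s,0)$ is $4^{-k}$ times a fixed
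Schwartz function of $2^{-k}s$. Hence $\sum|s|\,\|A(s,0)\|\le C2^k$ and
$\sum|s|^j\|A(s,0)\|^2\le C2^{(j-2)k}$ for $j=1,3$. Let $\lambda_k(s)$ be the
minimum of $3^k$ and the distance from $s$ to the lines separating the squares of
level $k$. An entry $(s,s')$ of $\Delta=A-\cE_kA$ vanishes unless
$\lambda_k(s')\le|s-s'|$. The separation probability and Schur's test now give
\begin{equation}\label{small}
\|\Delta\|\le C,\qquad N_k(\Delta)\le C(2^kL)^{-1/2},\qquad
\|\Delta\lambda_k\|\le C2^k .
\end{equation}

Call $B$ \emph{tame} if $\|B\|\le C$ and $\|[\lambda,B]\|\le C2^k$ for every
$1$-Lipschitz function $\lambda$ on $\Z^2$. By the Leibniz rule, \eqref{small}
persists when $\Delta$ is multiplied on either side by tame random operators.
Define
$$W_k=e^{i\cE_kq_k},\qquad V_k=W_0\cdots W_{k-1},\qquad R_k=V_kp_kV_k^* .$$
By Schur's test $p_{k+1}$, $q_k$ and $\cE_kq_k$ are tame. So are $e^{itq_k}$ and
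$e^{it\cE_kq_k}$ for $|t|\le1$, and so is $V_k$, because $\sum_{j<k}2^j<2^k$. Since
$V_k$ is block diagonal at level $k$, we have
\begin{align*}
R_k-\cE_kR_k&=V_k(p_k-\cE_kp_k)V_k^*,\\
R_{k+1}-R_k&=V_k(W_kp_{k+1}W_k^*-e^{iq_k}p_{k+1}e^{-iq_k})V_k^* .
\end{align*}
Both satisfy \eqref{small}, the second by Duhamel's formula for $W_k-e^{iq_k}$.
Therefore $R_k$ converges in $N_0$ to a random projection $R$, with
\begin{equation}\label{limit}
N_0(R-p_0)\le CL^{-1/2},\qquad \|R-\cE_kR\|_\tau^2\le C8^{-k}.
\end{equation}
We fix $L$ so large that $\tau(R[\partial_1R,\partial_2R])\ne0$.

\emph{Step 2: a Hamiltonian.} Let
$S_j=\{s:\lambda_k(s)=3^k\text{ for all }k\ge j\}$. Since $\sum3^k/L_k<\infty$, the
sets $S_j$ almost surely cover $\Z^2$. So $f=\sum2^{-j}\chi_{S_j}$ is strictly
positive. The last estimate in \eqref{small}, for the two operators displayed
above, gives
$$\|(R-\cE_kR_k)\chi_{S_j}\|\le C(2/3)^k\qquad(k\ge j).$$
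Hence
$$H'=f-Rf-fR=(1-R)f(1-R)-RfR$$
is a norm limit of random operators, each block diagonal at some level. The last
expression shows that $\chi_{(-\infty,0]}(H')=R$.

\emph{Step 3: passage to $\Gamma$.} Let $X=(\Omega_1,\Omega_{g+1}):\Gamma\to\Z^2$.
For $s\in\Z^2$, let $s_k$ be the lower left corner of its square of level $k$, and
put $s_{-1}=s$. Set
$$w_k(s)=A_1^{i_0}B_1^{j_0}\cdots A_1^{i_k}B_1^{j_k},\qquad
(i_l,j_l)=s_l-s_{l-1}.$$
Almost surely any two sites $s,s'$ share a square of some level $k$. The element
$w(s,s')=w_k(s)w_k(s')^{-1}$ does not depend on the choice of such a $k$, and it
has word length at most $CL_k$. Also $w(s,s')w(s',s'')=w(s,s'')$ and
$X(w(s,s'))=s'-s$. The sets $\{x\,w(X(x),s):s\in\Z^2\}$ therefore partition
$\Gamma$ into \emph{sheets}, each of which $X$ maps bijectively onto $\Z^2$.

Fix $M\ge2$, and let $\Gamma$ act on $Z\times\Z/M$ by translation through
$(X,\Omega_2)$. Haar measure is invariant and ergodic. Given $(r,l)$, take each
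sheet $\mathcal Y$ on which $\Omega_2\equiv l\pmod M$, and use $X$ to identify
$\ell^2(\mathcal Y\cup\mathcal YA_2)$ with $\ell^2(\Z^2)\otimes\C^2$. Let $H=H'$ on
each of these subspaces, and $H=1$ on the remaining sites. Then $H$ is a random
operator, and $P$ equals $R$ on these subspaces and $0$ elsewhere.

The derivations $\delta_1,\delta_{g+1}$ act on $P$ as $\partial_1,\partial_2$. The
operator $\delta_2P$ is bounded, and the other $\delta_jP$ vanish. So (S) holds,
and
$$\tr^K_\Lambda(P,P,P)=M^{-1}\tau(R[\partial_1R,\partial_2R]),$$
which is nonzero and as small as we please. By \eqref{limit},
$$\sum m\,d\le CL+C\sum_kL_{k+1}\|R-\cE_kR\|_\tau^2<\infty,$$
so (HS) holds by Proposition \ref{area}.

Finally, by Step 2, $H$ is the norm limit of a sequence of random operators of
finite range. Let $\Omega$ be the spectrum of the separable, unital,
$\Gamma$-invariant $C^*$-subalgebra of $L^\infty(Z\times\Z/M)$ generated by their
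matrix entries. Then $H\in C(\Omega)\rtimes\Gamma$. The induced measure on $\Omega$
is invariant, ergodic and of full support, so $\Omega$ has a dense orbit.
\end{proof}

The Hamiltonians just constructed have infinite range. We do not know whether (C)
can be omitted from Theorem \ref{main}(3) when $T$ has finite range.

\end{document}
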